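\documentclass[12pt, letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}
\usepackage{times}
\usepackage{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand\mc{\mathscr}
\newcommand\wt{\widetilde}

\begin{document}
\title{A Short Proof of the Decomposition of Graphs into\\
Bi-Point-Determining Graphs and Cographs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is bi-point-determining if every two of its vertices are told apart
by adjacency to a third, and a cograph is a graph built from single vertices
by unions and joins. Gessel and Li proved that every graph arises in exactly
one way by substituting cographs for the vertices of a bi-point-determining
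graph. We prove this theorem by one short induction on the definition of a
cograph, and we recover the resulting enumeration formulas.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

A \emph{bi-point-determining graph} (also known as a \emph{twin-free graph})
is a graph whose vertices have pairwise distinct neighborhoods and pairwise
distinct closed neighborhoods. The first condition alone defines the
\emph{point-determining graphs}, which were studied by Sumner~\cite{sumner}
and enumerated by Read~\cite{read}. To count bi-point-determining graphs,
Gessel and Li~\cite[Theorem 4.4]{gessel-li} showed that every graph is
obtained in a unique way by substituting cographs for the vertices of a
bi-point-determining graph. In the language of species, this is the identity
$\mc{G}=\mc{B}\circ\mc{C}$.

Existence is easy, since one can merge twins until none remain. The work lies
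in uniqueness. Gessel and Li form a digraph whose vertices are all the partial
reductions of a given graph. They show that it has a single source, check a
diamond condition by cases according to the two kinds of twins, and apply
Newman's lemma~\cite{newman}. Cameron~\cite[Theorem 7.1]{cameron-groups} also
compares different sequences of reductions, and concludes that the reduced
graph is unique up to isomorphism.

The closest earlier work is a more recent note of
Cameron~\cite[Theorem 3.1]{cameron-twin}, which identifies the partition
produced by twin reduction as the coarsest partition into modules that induce
cographs. He proves that the join of two such partitions is another one, using
the theorem that cographs are the graphs with no induced four-vertex
path~\cite{seinsche,corneil}, a case analysis of how such a path meets the
blocks, and a minimal counterexample. A second step, which rests on the
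characterization of cographs by twins, shows that twin reduction reaches the
coarsest partition. The decomposition can also be read off from Gallai's
modular decomposition~\cite{gallai,habib-paul}, as noted for instance
in~\cite{alfaro}.

Our proof rests on one observation: \emph{a partition with a
bi-point-determining quotient cannot split a module that induces a cograph}.
This follows directly from the recursive definition of cographs, and it shows
that any two decompositions refine each other. We need no confluence argument,
no closure property of overlapping modules, no characterization of cographs,
and no distinction between the two kinds of twins. The existence half of the
proof is the merging argument of~\cite{gessel-li} and~\cite{cameron-twin}, and
the fact that a module of a module is a module, a case of which we check along
the way, is standard~\cite{habib-paul}. The contribution of this paper is the
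uniqueness argument, which we have not found in the literature.

In section~\ref{sec-defs}, we fix our terminology. In section~\ref{sec-bipd},
we prove the observation above (Lemma~\ref{lem-split}) and the decomposition
(Theorem~\ref{thm-main}), using nothing but the definitions. We then deduce
the extremal descriptions of the decomposition (Corollary~\ref{cor-extremal})
and the enumeration formulas (Corollary~\ref{cor-enum}).
Appendix~\ref{app-index} lists the species that appear.

\section{Superimposition, Modules, and Species}
\label{sec-defs}

All graphs are finite and simple, and $G[M]$ is the subgraph of $G$ induced on
the set $M$. Two distinct vertices are \emph{twins} if every other vertex is
adjacent to both of them or to neither. Nonadjacent twins are the pairs with
equal neighborhoods, and adjacent twins are the pairs with equal closed
neighborhoods. So a graph is bi-point-determining exactly when it has no
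twins. This includes the graph with no vertices.

\begin{dfn}
A \emph{module} of a graph $G$ is a nonempty set $M$ of vertices such that
each vertex outside $M$ is adjacent to all of $M$ or to none of $M$. A
partition $\pi$ of $V(G)$ is \emph{modular} if between any two distinct blocks
either all possible edges are present or none are. The \emph{quotient} $G/\pi$
is then the graph with vertex set $\pi$ in which two blocks are adjacent when
these edges are present.
\end{dfn}

The blocks of a modular partition are modules. Moreover, $G$ is recovered from
$G/\pi$ and the graphs $G[P]$, for $P\in\pi$, by taking these graphs side by
side and adding all edges between adjacent blocks. Following~\cite{gessel-li},
we call $G$ the \emph{superimposition} of $G/\pi$ on the graphs $G[P]$. Thus
the ways of writing $G$ as a superimposition on nonempty graphs are the same
thing as the modular partitions of $G$.

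A \emph{species} $F$ assigns to each finite set $U$ a finite set $F[U]$ of
structures, together with a functorial rule for relabeling them along
bijections~\cite{joyal,species-book}. An equality of species means a family of
bijections that commute with relabeling. If $H[\varnothing]$ is empty, a
structure of the \emph{composition} $F\circ H$ on $U$ consists of a partition
$\pi$ of $U$, an $F$-structure on the set $\pi$, and an $H$-structure on each
block.

\section{Bi-Point-Determining Graphs}
\label{sec-bipd}

The \emph{union} of two graphs with disjoint vertex sets has no edges between
the two, and their \emph{join} has all edges between the two.

\begin{dfn}
\label{dfn-cograph}
A \emph{cograph} is either a graph with one vertex or the union or join of two
cographs with disjoint vertex sets.
\end{dfn}

Complementation interchanges unions and joins, so this is the class generated
from single vertices by unions and complements, as
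in~\cite{corneil,gessel-li}. We write $\mc{G}$, $\mc{B}$, and $\mc{C}$ for the
species of graphs, bi-point-determining graphs, and cographs.

\begin{thm}[Gessel and Li]
\label{thm-main}
Every graph $G$ has exactly one modular partition $\pi$ such that each block
induces a cograph and $G/\pi$ is bi-point-determining. Consequently,
\[
\mc{G}=\mc{B}\circ\mc{C}.
\]
\end{thm}

Uniqueness will come from the following lemma.

\begin{lem}
\label{lem-split}
Let $\pi$ be a modular partition of $G$ such that $G/\pi$ has no twins. Then
every module $M$ of $G$ that induces a cograph lies in a single block
of~$\pi$.
\end{lem}

\begin{proof}
We use induction on $|M|$, the case $|M|=1$ being trivial. If $|M|>1$, then
$G[M]$ is the union or join of two cographs $G[M_1]$ and $G[M_2]$. Each $M_i$
is a module of $G$, since a vertex outside it lies either outside the module
$M$ or in the other half of the union or join. By induction, $M_1\subseteq P$
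and $M_2\subseteq Q$ for some blocks $P$ and $Q$.

Suppose that $P\ne Q$. Any other block $R$ is disjoint from $M$, so a vertex
of $R$ is adjacent to all of $M$ or to none of $M$. Since $M$ meets both $P$
and $Q$, the block $R$ is adjacent in $G/\pi$ to both $P$ and $Q$ or to
neither. Thus $P$ and $Q$ are twins, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Among the modular partitions whose blocks induce cographs, one of which is the
partition into singletons, choose $\pi$ with the fewest blocks. If two blocks
$P$ and $Q$ were twins in $G/\pi$, merging them would give a modular partition
with fewer blocks, and $G[P\cup Q]$ would be a cograph, being the union or
join of $G[P]$ and $G[Q]$. So $G/\pi$ has no twins.

If $\pi$ and $\sigma$ both have the stated properties, then by
Lemma~\ref{lem-split} each block of $\sigma$ lies in a block of $\pi$, and
each block of $\pi$ lies in a block of $\sigma$. Hence $\pi=\sigma$.

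Superimposition is therefore a bijection from $(\mc{B}\circ\mc{C})[U]$ to
$\mc{G}[U]$ for every finite set $U$, and it commutes with relabeling.
\end{proof}

This completes the proof of the decomposition, and the rest of the section
records its consequences. Note that Lemma~\ref{lem-split} does not require the
blocks of $\pi$ to induce cographs. It therefore describes the decomposition
from both sides. The first and last assertions below are Cameron's
description~\cite[Theorem 3.1(ii)]{cameron-twin}.

\begin{cor}
\label{cor-extremal}
The partition $\pi$ of Theorem~\ref{thm-main} is the coarsest modular
partition whose blocks induce cographs. It is also the finest modular
partition whose quotient is bi-point-determining. If we start from the
partition into singletons and repeatedly merge two blocks that are twins in
the quotient, in any order, then we end at $\pi$.
\end{cor}

\begin{proof}
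Let $\sigma$ be a modular partition. If its blocks induce cographs, then
$\sigma$ refines $\pi$ by Lemma~\ref{lem-split}. If $G/\sigma$ has no twins,
then $\pi$ refines $\sigma$ by the same lemma. Finally, we saw above that
merging twins keeps the partition modular and keeps its blocks cographs. The
process stops when the quotient has no twins, so by uniqueness it stops
at~$\pi$.
\end{proof}

To count bi-point-determining graphs we invert $\mc{C}$, as
in~\cite[Lemmas 4.2 and 4.3, Corollary 4.6]{gessel-li}. We use the following
facts about \emph{virtual species}, which are formal differences of
species~\cite[Section 2.5]{species-book}. Composition is associative, is
additive in its left argument, and corresponds to plethysm of cycle indices. A
species with no structure on the empty set and exactly one on a singleton has
a two-sided inverse under composition, the identity being the singleton
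species $X$. The inverse $\Omega$ of the species $\mc{E}_+$ of nonempty sets
has cycle index
\[
Z_\Omega=\sum_{k\ge1}\frac{\mu(k)}{k}\log(1+p_k),
\]
where $\mu$ is the M\"obius function. Its exponential generating series is
$\log(1+x)$, and its type generating series is $x-x^2$
(see~\cite[Section 1]{gessel-li} or~\cite{read}).

\begin{cor}[Gessel and Li]
\label{cor-enum}
We have
\begin{equation}
\label{eqn-enum}
\mc{B}=\mc{G}\circ(2\Omega-X).
\end{equation}
\end{cor}

\begin{proof}
Let $\mc{C}^c$ be the species of connected cographs. A join is connected, and
the components of a union are those of its two halves. By induction, the
components of a cograph are cographs, and conversely any nonempty graph whose
components are cographs is an iterated union of them. So
$\mc{C}=\mc{E}_+\circ\mc{C}^c$, that is, $\Omega\circ\mc{C}=\mc{C}^c$.

Among cographs with at least two vertices, the joins are the connected ones
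and the unions are the disconnected ones. Complementation interchanges these
two classes, so $\mc{C}^c-X=\mc{C}-\mc{C}^c$. Hence
\[
(2\Omega-X)\circ\mc{C}=2\mc{C}^c-\mc{C}=X,
\]
and $2\Omega-X$ is the inverse of $\mc{C}$. Composing both sides of
$\mc{G}=\mc{B}\circ\mc{C}$ with it on the right gives~\eqref{eqn-enum}.
\end{proof}

From~\eqref{eqn-enum} we obtain the series that count labeled and unlabeled
bi-point-determining graphs, and the cycle index:
\begin{align*}
\mc{B}(x)&=\sum_{n\ge0}2^{\binom n2}\frac{(2\log(1+x)-x)^n}{n!}
 =1+x+12\,\frac{x^4}{4!}+312\,\frac{x^5}{5!}+\cdots,\\
\wt{\mc{B}}(x)&=Z_{\mc{G}}(x-2x^2,\ x^2-2x^4,\ \dots),\\
Z_{\mc{B}}&=Z_{\mc{G}}\circ(2Z_\Omega-p_1).
\end{align*}

\appendix

\section{Index of Species}
\label{app-index}

\begin{tabular}{ll}
$X$ & singletons.\\[3pt]
$\mc{B}$ & bi-point-determining graphs.\\[3pt]
$\mc{C}$, $\mc{C}^c$ & cographs, connected cographs.\\[3pt]
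$\mc{E}_+$ & nonempty sets.\\[3pt]
$\mc{G}$ & simple graphs.\\[3pt]
$\Omega$ & the inverse of $\mc{E}_+$ under composition, written $(1+X)^c$
in~\cite{gessel-li}.
\end{tabular}

\end{document}
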